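\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]
      {\medskip\noindent{\bf #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{Almost monochromatic subsets from the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox, and Sudakov proved that any $\ell$-coloring of the triples of an $N$-element set has a subset of size $c(\ell,\epsilon)\sqrt{\log N}$ on which some color has density at least $1-\epsilon$. We give a short proof which uses only Ramsey's theorem and one pigeonhole count. It applies unchanged to $k$-tuples, where the corresponding result was recently obtained by Mubayi. The same count improves the bound of Conlon, Fox, and Sudakov on the Ramsey numbers of complete multipartite $3$-uniform hypergraphs. As a consequence, the dependence of $c$ on $1/\epsilon$ drops from double exponential to single exponential.
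\end{abstract}

\section{Introduction}

Given a coloring of the $k$-tuples ($k$-element subsets) of a set, call a subset {\it monochromatic} if its $k$-tuples all receive one color. Ramsey's theorem \cite{R30} says that, once $N$ is large enough in terms of $k$, $n$ and $\ell$, any $\ell$-coloring of the $k$-tuples of an $N$-element set has a monochromatic subset of size $n$. The least such $N$ is the {\it Ramsey number} $r_k(n;\ell)$. For graphs, this number is exponential in $n$ \cite{E47,ES35}. For triples it is at most double exponential, by a theorem of Erd\H{o}s and Rado \cite{ER52}, and a construction of Erd\H{o}s and Hajnal (see \cite{GRS90}) shows that this is the truth when $\ell \geq 4$. So a coloring of triples need not have a monochromatic subset of order larger than $\log\log N$.

Erd\H{o}s and Hajnal \cite{EH89} suggested that one can reach order $\sqrt{\log N}$ if a small fraction of the triples may have the wrong color. Conlon, Fox, and Sudakov \cite{CFS11} proved this, which is the case $k=3$ of the following theorem. The case $k \geq 4$ was settled recently by Mubayi \cite{M26}. Our purpose is to give a simpler proof.

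\begin{theorem}\label{almost}
Let $k \geq 3$, $\ell \geq 2$ and $0<\epsilon<1$. There is $c=c(k,\ell,\epsilon)>0$ such that, whenever the $k$-tuples of an $N$-element set are $\ell$-colored, some subset of size $s \geq c(\log N)^{1/(k-1)}$ has at least $(1-\epsilon)\binom{s}{k}$ of its $k$-tuples in one color.
\end{theorem}

By averaging, one can pass to a subset of any smaller size with the same property. For $\epsilon<1-1/\ell$, a random coloring shows that the order of magnitude cannot be improved.

As in both earlier proofs, the subset will be the vertex set of a dense monochromatic hypergraph. Let $K_d^k(n)$ be the $k$-uniform hypergraph with $d$ disjoint parts of size $n$ in which a $k$-tuple is an edge if it meets $k$ different parts. Write $r(K_d^k(n);\ell)$ for the least $N$ which forces a monochromatic copy of this hypergraph in any $\ell$-coloring of the $k$-tuples of an $N$-element set. Theorem \ref{almost} only requires a bound of the form $2^{Cn^{k-1}}$ on this number. With one more step, our argument gives the following explicit estimate.

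\begin{theorem}\label{partite}
Let $d \geq k \geq 3$, $\ell \geq 2$ and $n \geq 1$, and put $r=r_{k-1}(d-1;\ell)$. Then
$$r(K_d^k(n);\ell) \leq \ell^{2r^kn^{k-1}}.$$
\end{theorem}

For $k=3$, the bound proved in \cite{CFS11} is $2^{\ell^{2r}n^2}$. Theorem \ref{partite} implies it, since for $r \geq 2$ we have $2r^3 \leq 4^r$ and $\log \ell \leq \ell-1 \leq (\ell/2)^{2r}$, and so $2r^3\log \ell \leq \ell^{2r}$.

The proof in \cite{CFS11} is a double induction. It uses two Zarankiewicz-type lemmas and keeps track of shrinking parts, a nested sequence of graphs, and a set of available vertices. Mubayi \cite{M26} first proves a density theorem: a $k$-uniform hypergraph in which a positive fraction of the $d$-sets are cliques contains $K_d^k(n)$ with $n$ of order $(\log N)^{1/(k-1)}$. He assigns a pattern to each sequence of vertex lists, compares the densities of patterns by repeated use of H\"older's inequality, takes a geometric mean over all sequences, and then removes repeated vertices. The coloring result follows by supersaturation.

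Mubayi's argument is the closest to ours. Like him, we treat one part at a time with the other parts held fixed, a way of counting which goes back to K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST54} and Erd\H{o}s \cite{E64}, and we use the fact that there are few ways to color the $k$-tuples across the parts. The difference is that we do not aim at a prescribed color or pattern. We only ask that the vertices within each part behave alike, and the pigeonhole principle provides this directly. None of the steps listed in the previous paragraph is then needed.

The next section contains the one lemma that we use, and Section \ref{proofs} deduces both theorems from it. Logarithms are to base $2$. The only estimates for binomial coefficients that we need are $\binom{a}{n} \leq a^n$ and, for $a \geq n$, $\binom{a}{n} \geq (a/n)^n$.

\section{Twins in colored hypergraphs}

Fix integers $m \geq d \geq k \geq 3$, $\ell \geq 2$ and $n \geq 1$, and an $\ell$-coloring $\chi$ of the $k$-tuples of an $N$-element set $V$. Given some disjoint subsets of $V$, a subset of their union is {\it crossing} if it has at most one vertex in each of them. The {\it link} of a further vertex $v$ on these sets is the function which assigns to each crossing $(k-1)$-tuple $e$ the color $\chi(e \cup \{v\})$. On $m-1$ sets of size $n$, the number of possible links is
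\begin{equation}\label{q}
q=\ell^{\binom{m-1}{k-1}n^{k-1}}.
\end{equation}

A {\it box} is a sequence $(U_1,\ldots,U_m)$ of disjoint $n$-element subsets of $V$. The part $U_i$ {\it consists of twins} if all its vertices have the same link on the other $m-1$ parts. A box is {\it good} if each of its crossing $m$-tuples contains a monochromatic set of size $d$. In the proof of Theorem \ref{almost}, every box will be good.

\begin{lemma}\label{twins}
If $N \geq 2mn$ and there is no monochromatic $K_d^k(n)$, then the fraction of boxes which are good is at most $\left(4n(qn)^m/N\right)^n$.
\end{lemma}

\begin{proof}
For $0 \leq i \leq m$, call a box {\it $i$-good} if it is good and each of $U_1,\ldots,U_i$ consists of twins. Let $p_i$ be the fraction of boxes which are $i$-good. We have to bound $p_0$.

In an $m$-good box, a crossing $k$-tuple keeps its color when one of its vertices is exchanged for another from the same part. Its color therefore depends only on which parts it meets. The box has a monochromatic crossing set of size $d$, and the $d$ parts which meet this set form a monochromatic $K_d^k(n)$. Hence $p_m=0$.

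Now let $1 \leq i \leq m$ and fix all the parts except $U_i$. This leaves
$$D=\binom{N-(m-1)n}{n} \geq \left(\frac{N}{2n}\right)^n$$
choices for $U_i$. To be $(i-1)$-good, the box must satisfy one condition for each crossing $m$-tuple, together with the equations $\chi(e \cup \{u\})=\chi(e \cup \{u'\})$, where $u,u' \in U_j$ for some $j<i$ and $e$ is a crossing $(k-1)$-tuple avoiding $U_j$. {\it Each of these conditions involves at most one vertex of $U_i$.} So the box is $(i-1)$-good if and only if $U_i \subseteq A$, where $A$ is the set of vertices $v$ outside the fixed parts for which all the conditions hold with $\{v\}$ in place of $U_i$.

By the pigeonhole principle, there is $B \subseteq A$ with $|B| \geq |A|/q$ whose vertices all have the same link on the fixed parts. Every choice of $U_i \subseteq B$ gives an $i$-good box. Since $(|B|/n)^n$ is at most $\binom{|B|}{n}$ if $|B| \geq n$ and at most $1$ otherwise,
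$$\binom{|A|}{n} \leq (q|B|)^n \leq (qn)^n\left(\binom{|B|}{n}+1\right).$$
Dividing by $D$ and averaging over the fixed parts, we get
$$p_{i-1} \leq (qn)^n\left(p_i+\frac{1}{D}\right).$$
As $p_m=0$ and $q \geq 2$, it follows that
$$p_0 \leq \frac{1}{D}\sum_{i=1}^m (qn)^{in} \leq \frac{2(qn)^{mn}}{D} \leq \left(\frac{4n(qn)^m}{N}\right)^n,$$
as required.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{almost}]
Let $d=\lceil k^2/\epsilon \rceil$ and $m=r_k(d;\ell)$. Then every box is good, so Lemma \ref{twins} gives a monochromatic $K_d^k(n)$ whenever $N>4n(qn)^m$. By (\ref{q}), there is $C=C(k,\ell,d)$ such that this inequality holds whenever $N \geq 2^{Cn^{k-1}}$.

Put $x=(C^{-1}\log N)^{1/(k-1)}$. We find a suitable subset of size at least $x$, which proves the theorem with $c=C^{-1/(k-1)}$. If $x<1$, a single vertex will do. Otherwise, take a monochromatic $K_d^k(n)$ with $n=\lfloor x \rfloor$. It has $dn \geq x$ vertices. Two distinct random vertices of it lie in the same part with probability at most $1/d$, so the fraction of its $k$-tuples which are not edges is at most $\binom{k}{2}/d<\epsilon$.
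\end{proof}

For Theorem \ref{partite}, we would like to use fewer parts. Lemma \ref{twins} leaves room for this, as it is enough that a rather small fraction of the boxes be good. Such boxes are supplied by the greedy procedure of Erd\H{o}s and Rado \cite{ER52}. As in \cite{CFS11}, we run it with sets in place of vertices, but here each set may be chosen arbitrarily among the remaining vertices.

\begin{proof}[Proof of Theorem \ref{partite}]
Let $m=r+1$, so that $m \geq d \geq 3$, and define $q$ by (\ref{q}). Since $k \geq 3$, we have $(r+1)\binom{r}{k-1} \leq r^k/2$, and so $q^{4m} \leq \ell^{2r^kn^{k-1}}$. Suppose, for a contradiction, that an $\ell$-coloring of the $k$-tuples of a set $V$ of size $N=q^{4m}$ has no monochromatic $K_d^k(n)$. Note that $q \geq 2^{n^2} \geq 2n^2$ and $N \geq q^{m+2} \geq 2mnq$.

Start with $S_0=V$. For $j=1,\ldots,m$, let $U_j$ be any $n$-element subset of $S_{j-1}$. If $j \leq r$, then let $S_j$ be a largest subset of $S_{j-1} \setminus U_j$ whose vertices all have the same link on $U_1,\ldots,U_j$. There are $q_j=\ell^{\binom{j}{k-1}n^{k-1}} \leq q$ possible links on these sets. At most $q_j/q_{j-1}$ of them occur in $S_{j-1} \setminus U_j$, because the vertices of $S_{j-1}$ already share a link on $U_1,\ldots,U_{j-1}$. Thus $|S_j| \geq (|S_{j-1}|-n)q_{j-1}/q_j$, and by induction
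$$|S_j| \geq \frac{N}{q_j}-jn \geq \frac{N}{2q} \geq n \qquad \mbox{for } 0 \leq j \leq r.$$
In particular, there are at least $(N/(2qn))^n$ choices for each $U_j$.

Every box built in this way is good. To see this, pick $v_j \in U_j$ for each $j$, and let $I \subseteq \{1,\ldots,r\}$ have size $k-1$. The vertices $v_h$ with $h>\max I$ all lie in $S_{\max I}$, so the $k$-tuples $\{v_i:i \in I\} \cup \{v_h\}$ have a common color. Assign this color to $I$. By the definition of $r$, the resulting coloring has a monochromatic set $J$ of size $d-1$. Then $\{v_j:j \in J\} \cup \{v_m\}$ is a monochromatic set of size $d$ in the original coloring.

There are at most $N^{mn}$ boxes in all, so the fraction which are good is at least $(2qn)^{-mn}$. Lemma \ref{twins} now gives
$$N \leq 4n(2q^2n^2)^m \leq q^{3m+2}<q^{4m},$$
contrary to the choice of $N$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
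\item
For triples, the constant obtained in \cite{CFS11} is $c=2^{-\ell^{O(\ell/\epsilon)}}$, and the authors of that paper expected that a double exponential is not the correct dependence on $1/\epsilon$. Theorem \ref{partite} confirms this. It allows $C=2r^3\log \ell$ in the proof of Theorem \ref{almost}, and the standard bound $r_2(d-1;\ell) \leq \ell^{\ell d}$ then gives $c=\ell^{-O(\ell/\epsilon)}$.

\item
For $\ell \geq 4$, one exponential is necessary if Theorem \ref{almost} is to hold for all $N$. Indeed, for some $a>0$ and all large $n$, the construction of Erd\H{o}s and Hajnal gives a $4$-coloring of the triples of a set of size at least $2^{2^{an}}$ with no monochromatic subset of size $n$. If one color had density at least $1-n^{-3}$ on a set of $n$ or more vertices, then a random $n$-element subset of it would be monochromatic with positive probability. Hence $c(3,\ell,n^{-3}) \leq n2^{-an/2}$. For fixed $\ell \geq 4$ and small $\epsilon$, the best value of $\log (1/c)$ thus has order between $\epsilon^{-1/3}$ and $\epsilon^{-1}$. We do not know the correct order.

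\item
Making a coloring insensitive to one coordinate at a time is also the idea behind Shelah's proof of the Hales--Jewett theorem \cite{S88}. In Lemma \ref{twins} this comes at the price of having no control over which color appears. For that reason, our argument does not recover the density theorem of \cite{M26}.
\end{itemize}

\end{document}
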